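# The asymptotically optimal bound for connected tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G have tree-width at most k and no geodesic cycle longer than ℓ. Diestel and Müller bounded its connected tree-width by O(k³ℓ). Hamann and Weißauer improved this to k(ℓ−2) and gave examples reaching about kℓ/3. We lower the upper bound by a further ℓk^{1−o(1)} for large ℓ, and improve it strictly for every ℓ ≥ 5. We also construct graphs of connected tree-width (1−o(1))k(ℓ−2) for every ℓ ≥ 6, as k → ∞. This determines the best possible bound asymptotically. The construction also answers a question of Hamann and Weißauer.

## 1. Introduction

Graphs are finite, and logarithms are to base 2. A tree-decomposition is *connected* if every bag induces a connected subgraph. The *connected tree-width* ctw(G) is the least width of such a decomposition. A cycle is *geodesic* if it contains a shortest path of G between any two of its vertices.

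Let F(k,ℓ) be the largest connected tree-width of a graph with tree-width at most k and no geodesic cycle longer than ℓ.

**Previous results.** The main theorem of Diestel and Müller [1] gives F(k,ℓ) = O(k³ℓ). Hamann and Weißauer [2] proved

$$\operatorname{ctw}(G)\le \operatorname{tw}(G)\,(\ell-2) \tag{1}$$

whenever G is not a forest and its cycles of length at most ℓ generate its binary cycle space. Subdivided complete graphs gave them a lower bound of about kℓ/3. To my knowledge these are the best known bounds, and (1) is the bound used in recent work such as [3].

Hamann and Weißauer also define wctw(G) as the least w such that, in some tree-decomposition, every bag is *contained in* a connected set of at most w+1 vertices. They ask whether ctw = O(wctw) [2, Problem 2], and show that the constant would have to be at least 6/5.

**New results.** Call G *ℓ-generated* if its cycles of length at most ℓ span its cycle space over ℚ. This holds if they span the binary cycle space, because the rank of an integer matrix is at least its rank modulo 2. In particular, it holds if G has no geodesic cycle longer than ℓ.

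**Theorem 1.** There is a function $M(k)=2^{O((\log k)^{2/3})}$ such that, for all k ≥ 2 and ℓ ≥ 4, every ℓ-generated graph of tree-width at most k satisfies

$$\operatorname{ctw}(G)\le (k-1)\Bigl(\ell-2-\Bigl\lfloor \frac{\ell}{M(k)}\Bigr\rfloor\Bigr)+\Bigl\lfloor \frac{\ell}{2}\Bigr\rfloor .$$

This is strictly smaller than (1) for every ℓ ≥ 5. Once ℓ ≥ M(k), the saving is ℓk^{1−o(1)}. The next theorem shows that the saving cannot be Ω(ℓk).

**Theorem 2.** For all sufficiently large k and all ℓ ≥ 6,

$$F(k,\ell)\ge\Bigl(1-O\Bigl(\frac{\log\log k}{\log k}\Bigr)\Bigr)\,k(\ell-2),$$

with an absolute implied constant.

Thus **F(k,ℓ) = (1−o(1))k(ℓ−2)** as k → ∞, uniformly in ℓ ≥ 6. More precisely,

$$2^{-O((\log k)^{2/3})}\;\le\;1-\frac{F(k,\ell)}{k\ell}\;\le\;\frac2\ell+O\Bigl(\frac{\log\log k}{\log k}\Bigr).$$

The exact order of the middle quantity remains open.

**Theorem 3.** For every large k there is a graph with wctw(G) ≤ 2k and ctw(G) = Ω(k log k / log log k). Hence Problem 2 of [2] has a negative answer.

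**Methods and credit.** Section 3 refines the top-down procedure and forest bookkeeping of [2], and the cycle-space argument of [1]. The main new tool is Proposition 5, which cheaply connects all nearby vertices in every bag.

Its proof uses consistent shortest paths as in [1] and the girth argument for greedy spanners [4]. It also borrows ideas from sparse covers [5], hierarchical rebuilding [6], and the removal of balls around bags to reduce width [7]. In the lower bound, the use of random walks on high-girth expanders follows work on universal Steiner trees [8].

## 2. Extensions and linkings

Let $(T,(V_t))$ be a rooted tree-decomposition of G. Every node counts as its own ancestor and descendant. Let $G_t$ be the subgraph induced by the bags of the descendants of t. Let $X_t$ be the intersection of $V_t$ with the bag of its parent, with $X_t=\emptyset$ at the root.

We use two standard facts. Among the vertices of $G_u$, only those of $X_u$ have neighbours outside $G_u$. If t is a proper ancestor of u, then $V_t\cap V(G_u)\subseteq X_u$.

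An *extension* is a family of sets $W_t\supseteq V_t$ such that, whenever s is a child of t,

$$W_t\cap V(G_s)\subseteq W_s\qquad\text{and}\qquad W_s\setminus V(G_s)\subseteq W_t. \tag{2}$$

The bagwise union of two extensions is an extension. Iterating (2) gives $W_u\setminus V(G_t)\subseteq W_t$ for every descendant u of t.

**Lemma 4.** Every extension is a tree-decomposition.

*Proof.* Let $v\in W_t\setminus V_t$. Either v lies in $G_s$ for a child s of t, or v lies outside $G_t$. In both cases (2) puts v in $W_{t'}$, where t′ is the neighbour of t in the direction of the original bags containing v. So the nodes whose new bags contain v form a subtree. ∎

For positive integers r and ρ, an *(r,ρ)-linking* is an extension $(S_t)$ with the following properties for all t.

- **(L1)** Every component of $G[S_t]$ meets $V_t$.
- **(L2)** Any two vertices of $V_t$ at distance at most r in G lie in one component of $G[S_t]$.
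- **(L3)** $|S_t\setminus V_t|\le(\rho-1)|J_t|$. Here $J_t$ is the set of vertices of $V_t$ that are within distance ρ in $G[S_t]$ of another vertex of $V_t$.

For example, $S_t=V_t$ is a (1,1)-linking.

**Proposition 5.** There is an integer $M_0(k)=2^{O((\log k)^{2/3})}$ such that every rooted tree-decomposition of width at most k has an $(r,M_0(k)r)$-linking for every r ≥ 1.

We first deduce Theorem 1, and then prove Proposition 5 in Sections 4 and 5.

## 3. From linkings to connected decompositions

A tree-decomposition is *stable* if, for every edge of T, the bags on each side of that edge have a connected union. Every connected graph has a stable tree-decomposition of minimum width [2, Section 2]. Contracting tree edges with nested bags preserves stability. So for width at most k we may assume that $|X_t|\le k$ for all t.

**Proposition 6.** Let G be connected and ℓ-generated, with such a decomposition. Suppose it has an (r,ρ)-linking $(S_t)$ with r ≤ ρ and 4ρ−2 ≤ ℓ/2. Put L = ℓ−r−1. Then ctw(G) ≤ (k−1)L + ⌊ℓ/2⌋.

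*Proof.* Note that 4ρ−2 ≤ ⌊ℓ/2⌋ ≤ L.

We process the nodes, parents before children, and choose paths at each node. At any stage, let $Y_t$ consist of $V_t$ and the vertices of $G_t$ on paths already chosen at ancestors of t. Obtain $A_t$ from $G[Y_t]$ by joining any two vertices of $V_t$ that lie in one component of $G[S_t]$.

When processing t, repeat the following while $A_t$ is disconnected: choose a path in $G_t$ that is shortest among all paths between different components of $A_t$. Such a path exists by stability, and it has no inner vertex in $Y_t$.

The final sets $Y_t$ form an extension. By Lemma 4 and (L1), the sets $W_t=S_t\cup Y_t$ form a connected tree-decomposition. We must bound its width.

Suppose P is chosen at t, and u is a descendant of t. Then:

> (∗) The components of $P\cap G_u$ are paths whose ends lie in $V_u$ or on paths chosen earlier at ancestors of t. If u ≠ t, this holds with $X_u$ in place of $V_u$.

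In particular, at every stage each vertex of $Y_t$ is joined to $V_t$ in $G[Y_t]$.

**Claim 1.** Every path chosen at t has length at most L. If some component of the current $A_t$ misses $X_t$, the path has length at most ⌊ℓ/2⌋.

Let A be the vertex set of any component of $A_t$, and let $B=Y_t\setminus A$. Take an A–B path in $G_t$ with no inner vertex in $Y_t$. Its interior is nonempty and lies in a component D of $G-Y_t$. This component lies in $G_s-X_s$ for some child s of t.

The ends of the path are also joined in G−D. Indeed, both are joined to $V_t$ within $Y_t$, and the bags on t's side of the edge ts have a connected union that avoids D.

For a closed walk, count its steps from A to D minus its steps from D to A. This count is linear on the cycle space, and we have just found a closed walk with count 1. So some cycle C of length at most ℓ has nonzero count. Then C contains an A–B path P′ with interior in D. The rest of C contains an A–B path P″ with no inner vertex in $Y_t$.

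If $P''\subseteq G_t$, then one of P′ and P″ has length at most ⌊ℓ/2⌋. Otherwise both ends of P″ lie in $X_t$, so A meets $X_t$. In that case P″ has length at least r+1 by (L2), so P′ has length at most L. This proves Claim 1.

Now fix a node u. Let $P_1,P_2,\dots$ be the paths chosen at ancestors of u, in order. Define the graphs

$$Q_i=V_u\cup\bigcup_{j\le i}(P_j\cap G_u),$$

where $Q_0$ has no edges. By (∗), cutting $P_i\cap G_u$ at the vertices of $Q_{i-1}$ splits its edges into paths with both ends in $Q_{i-1}$. Call these the *segments* of $P_i$.

If $P_i$ is chosen at t, then at that moment all edges of $Q_{i-1}$ lie in $G[Y_t]$. A new cycle in $Q_i$ would therefore consist of all of $P_i$ and a path in $G[Y_t]$ between its ends, which is impossible. So every $Q_i$ is a forest. Hence there are at most k segments altogether.

Form a graph on $J_u$ by joining vertices at distance at most ρ in $G[S_u]$. It has no isolated vertex. A minimal edge cover Φ of this graph is a star forest with $\mu\ge|J_u|/2$ edges.

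**Claim 2.** If a segment of $P_i$ is longer than 2ρ, then its ends x and y lie in different components of $Q_{i-1}\cup\Phi$.

Consider the moment when $P_i$ is chosen, say at t, and let p > 2ρ be its length. In $G_t\cup A_t$, give the edges of $A_t$ cost 0 and all other edges cost 1. Every walk between different components of $A_t$ costs at least p.

The ends of an edge of Φ are joined by a walk of cost at most ρ. To see this, take a path of length at most ρ between them in $G[S_u]$. Each of its excursions outside $G_t$ has its ends in $X_t$ and its inner vertices in $S_t$. It can therefore be replaced by an edge of $A_t$.

Suppose $Q_{i-1}\cup\Phi$ contains an x–y path. Each maximal run of Φ-edges on it has at most two edges, and so can be traversed at cost at most 2ρ < p. If the path has no edge of $Q_{i-1}$, we can shortcut the segment and join the ends of $P_i$ at cost less than p, a contradiction.

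Otherwise all its $Q_{i-1}$-edges lie in one component A of $A_t$, and both x and y can be reached from A at cost at most 2ρ. One end of $P_i$ is outside A, say the end on y's side of the segment. Going from A to y and then along $P_i$ to that end costs less than p. This contradiction proves Claim 2.

Let h be the number of paths $P_i$ with a segment longer than 2ρ. Since $Q_0\cup\Phi$ has at most k+1−μ components, Claim 2 gives h ≤ k−μ. Thus $|J_u|\le2(k-h)$. The other paths have at most k−h segments in total. By Claim 1 and (L3),

$$|W_u|-1\le k+h(L-1)+(k-h)(2\rho-1)+2(k-h)(\rho-1)=hL+(k-h)(4\rho-2). \tag{3}$$

This suffices if h ≤ k−1.

Suppose h = k, and let h′ of these k paths be chosen at proper ancestors of u. Consider $X_u$ together with the parts in $G_u$ of all paths chosen at proper ancestors of u. By (∗) and acyclicity, this forest has at most $|X_u|-h'\le k-h'$ components. In particular, h′ < k.

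The other k−h′ paths are chosen at u. So when we start processing u, the graph $A_u$ has at least k−h′+1 components, and one of them misses $X_u$. By Claim 1, one of the k paths has length at most ⌊ℓ/2⌋. Replacing one L in (3) by ⌊ℓ/2⌋ finishes the proof. ∎

**Proof of Theorem 1.** We may assume that G is connected. Put $M=16M_0$ and r = 1+⌊ℓ/M⌋. If ℓ < M, apply Proposition 6 to the (1,1)-linking. Otherwise r ≤ 2ℓ/M, so Proposition 5 gives an (r,ρ)-linking with $\rho=M_0r\le\ell/8$. Again Proposition 6 applies. ∎

## 4. Nested spanners

In this section and the next, fix a rooted tree-decomposition of width at most k.

**Lemma 7.** There is an integer α = O(log² k) such that, for every R ≥ 1, there are subgraphs $B_t\subseteq G_t$ containing $V_t$ with the following properties.

1. If u is a descendant of t, then $B_t\cap G_u\subseteq B_u$.
2. If $x,y\in V_t$ and $d_{G_t}(x,y)\le R$, then $d_{B_t}(x,y)\le\alpha\, d_{G_t}(x,y)$.
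3. $B_t$ is the union of $V_t$ and paths of length at most αR between distinct vertices of $V_t$.
4. $B_t$ has at most $10Rn_t$ edges, where $n_t$ is the number of vertices of $V_t$ not isolated in $B_t$.

*Proof.* Put N = (k+1)⁴, g = 2⌈log 2N⌉ and α = 2g(16g+1).

Perturb the unit edge lengths slightly, so that in every subgraph the lightest paths are unique and are also shortest paths. Let $D_t$ be the union of the lightest paths in $G_t$ between vertices of $V_t$. For a descendant u of t, each of these paths meets $G_u$ in lightest paths between vertices of $V_u$. So every edge of $D_t\cap G_u$ lies in $D_u$. From now on all lengths are unperturbed.

Process the nodes, parents first. At t, consider in turn each pair $x,y\in V_t$ with $d_{G_t}(x,y)\le R$. An edge costs 1 if it lies on a path already chosen at an ancestor of t, and costs α otherwise. Choose a cheapest x–y path in $D_t$. Its cost is at most $\alpha\, d_{G_t}(x,y)$.

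Let $B_t$ consist of $V_t$ and the parts in $G_t$ of the paths chosen at ancestors of t. Properties 1–3 are immediate.

For property 4, fix u and let Λ be the number of edges of $B_u$. Let $P_1,P_2,\dots$ be the paths chosen at ancestors of u, in order, and put

$$B^i=V_u\cup\bigcup_{j\le i}(P_j\cap G_u).$$

The edges of $B^i$ not in $B^{i-1}$ split into paths that meet $B^{i-1}$ exactly in their ends. Call these the *pieces* of $P_i$. Their edges cost α when $P_i$ is chosen, so each piece has length at most R.

*There are at most N pieces.* The graph $D_u$ is a union of $q\le\binom{k+1}2$ paths, any two of which meet in a path or not at all. Call a vertex *special* if it lies in $V_u$ or has degree at least 3 in $D_u$. A special inner vertex of one of the q paths is an end of its intersection with another. So the special vertices cut $D_u$ into at most 2q² ≤ N paths. The pieces are edge-disjoint paths in $D_u$ with special ends, which gives the bound.

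Fix $c=R/2^j$ with 1 ≤ j ≤ g, and consider the pieces with length in (c,2c], in order of creation. We assign their ends to *centres*, one end at a time. An end of a piece of $P_i$ is assigned to an existing centre within distance 16gc of it in $B^{i-1}$, if there is one. Otherwise it becomes a new centre, assigned to itself.

Around each centre take the ball of radius 8gc in the graph $B^{i-1}$ used when that centre was created. These balls are disjoint. Every component of $B^{i-1}$ meets $V_u$. So each ball contains either one of the $n_u$ non-isolated vertices of $V_u$, or more than 8gc vertices outside $V_u$. There are at most Λ vertices of the latter kind. Hence there are at most $n_u+\Lambda/(8gc)$ centres.

Form a multigraph on the centres with one edge for each of these pieces. *It has no cycle of length at most g*, counting loops and parallel pairs as cycles.

Suppose it has one. Let i be largest such that the cycle uses a piece of $P_i$. Among the pieces of $P_i$ on the cycle, take the first along $P_i$, and let x be its first end. Follow the cycle from x, away from this piece, until an end y of a piece of $P_i$ is reached. This gives an x–y walk in $B^{i-1}$ of length at most g(32gc+2c) = αc.

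If $P_i$ was chosen at t, then all edges of this walk lay in $D_t$ and cost 1 at that moment. But the subpath of $P_i$ from x to y contains the first piece, and so cost more than αc. This contradicts the choice of $P_i$.

A multigraph with at most 2N vertices and minimum degree at least 3 has a cycle of length at most g. Our multigraph is therefore 2-degenerate, and has at most twice as many edges as vertices. So the pieces with length in (c,2c] have total length at most $4cn_u+\Lambda/(2g)$.

The pieces of length at most $R/2^g$ have total length at most R. Summing over j gives $\Lambda\le R+4Rn_u+\Lambda/2$. Since Λ = 0 when $n_u=0$, property 4 follows. ∎

## 5. Proof of Proposition 5

We move down T, maintaining a family of clusters that covers the short paths. Each vertex must lie in few clusters, so clusters have to be merged, and merging makes their connecting walks longer. The task is to bound this growth independently of the depth of T.

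Fix r and put

$$m=\lceil(\log k)^{1/3}\rceil,\qquad a=\lfloor(k+1)^{1/m}\rfloor+1,\qquad\sigma=4^m,\qquad R=\sigma^{2m+1}r .$$

Then $a^m>k+1$. Take α and $(B_t)$ from Lemma 7, applied with parameter 2R.

When we move from a node to a child s, that child receives its own copy of all our data. **Every stored vertex set is then intersected with $V(G_s)$.** This convention is used throughout the section.

### 5.1 Clusters

A set $C\subseteq V(G_t)$ is *anchored at t* if each of its vertices is within distance r of $C\cap V_t$ in G[C]. An anchored set remains anchored when we move to a child. Unions of anchored sets are anchored. So every set U has a largest subset anchored at t, which we denote by $\langle U\rangle_t$.

A *cluster at t* is a nonempty anchored set C equipped with a weight function π: C → {0,…,R}, a *centre* z ∈ V(G), and an x–z walk for each $x\in C\cap V_t$. This walk is the *leg* of x. We require:

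- **(C1)** Every vertex of $C\setminus V_t$ has a neighbour in C of smaller weight.
- **(C2)** The leg of x has length at most απ(x).
- **(C3)** If $C\cap V_t=\{x\}$, the leg of x is trivial.

We can always restore (C3) by moving the centre to x, and we do so after every operation. By (C1), following decreasing weights from any v ∈ C leads to some $x\in C\cap V_t$ in at most π(v)−π(x) steps.

We use three operations.

**Create.** Suppose $x\in C\cap V_t$ and all of $C\subseteq V(G_t)$ is within distance r of x in G[C]. Take centre x and $\pi(v)=d_{G[C]}(x,v)$, with legs in $B_t$.

**Descend to a child s.** Restrict C and π to $G_s$, and discard the cluster if it becomes empty. Condition (C1) persists, and the remaining vertices of $V_t$ keep their legs. From $y\in (C\cap V_s)\setminus V_t$, follow decreasing weights to the first vertex $x\in V_t$. This path stays in $G_s$, and $x\in X_s$. So $B_s$ has a y–x path of length at most α(π(y)−π(x)). Append the leg of x to obtain the leg of y.

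**Merge C′ into C at v ∈ C∩C′.** Let the weight functions be π′ and π. Follow decreasing weights from v in the two clusters, reaching $x',x\in V_t$. Their legs and an x′–x path in $B_t$ join the two centres by a walk of length at most α(π(v)+π′(v)). Append this walk to the legs of C′, and keep the shorter leg whenever a vertex has two. Then C∪C′, with the centre of C and the weights

$$u\mapsto\min\{\pi(u),\ \pi(v)+\pi'(v)+\pi'(u)\}, \tag{4}$$

satisfies (C1) and (C2). Undefined terms in (4) are read as ∞. The bounds below ensure that no weight ever exceeds R.

The *load* of a family of clusters is the largest number of them containing one vertex.

### 5.2 Buckets

A *bucket* is opened on an anchored set Z. At that node or later, it may receive clusters that meet Z. Suppose these have weights at most w, where w ≥ r.

**Lemma 8.** A bucket can maintain a family of clusters of load at most am, with weights at most σw, such that each received cluster is contained in one of them. They contain only vertices of Z and of received clusters.

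*Proof.* On opening at t, take a breadth-first forest of G[Z] from $Z\cap V_t$. Its trees partition Z into at most k+1 *cells*. Create a cluster of *level* 0 on each cell. A cluster of level j will own $a^j$ of the original cells, so j < m.

We maintain the following invariant. A cluster of level j has weights at most $(4^{j+1}-2)w$ on the cells it owns, and at most $4^{j+1}w$ elsewhere.

When a cluster is received, pick one of its vertices v ∈ Z. Merge it at v into the owner of the cell containing v. By (4), the invariant is preserved.

Whenever a vertex v lies in a different clusters of the same level j, merge them at v into one of them. The result has level j+1 and owns all their cells. Its weights are at most $3\cdot4^{j+1}w\le(4^{j+2}-2)w$.

When no such merge remains, each vertex lies in fewer than a clusters of each of the m levels. ∎

### 5.3 Stores

A *store of rank λ on a vertex set U* is updated at some of the nodes on our way down, at most once per node. Between updates its clusters just descend. At each update it receives a family of clusters contained in U, with weights at most some fixed w ≥ r. We require that consecutive updates, at t′ and then at t, satisfy

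$$|\langle U\rangle_{t'}\cap V_t|<a^\lambda. \tag{5}$$

**Lemma 9.** A store of rank λ can maintain a family of clusters inside U such that:

1. every received cluster is contained in one of them;
2. their weights are at most $\sigma^{2\lambda+1}w$;
3. their load is at most (2aλ+1)am.

*Proof.* We use induction on λ.

For λ = 0, condition (5) says that the restriction of $\langle U\rangle_{t'}$ to $G_t$ misses $V_t$. Being anchored, it is empty. So all old clusters have disappeared. Open a bucket on the union of the newly received clusters, and give them to it.

Let λ ≥ 1. The store consists of some *frozen* buckets and a list of *blocks* 1,…,p, initially empty. Block j has

- an anchored *zone* $Z_j\subseteq U_j$, where $U_j=U\setminus(Z_1\cup\dots\cup Z_{j-1})$;
- a bucket $\mathcal B_j$ opened on $Z_j$;
- a store $\mathcal S_j$ of rank λ−1 on $U_j$.

The clusters of the store are all the clusters of these buckets and smaller stores. An update at t has five steps.

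1. Let i be least with $|Z_i\cap V_t|<a^{\lambda-1}$. If there is no such index, append an empty block i = p+1.
2. Open a new frozen bucket on the union of the clusters of all $\mathcal S_j$ with j > i, and give it these clusters. It receives nothing further.
3. Update $\mathcal S_i$, giving it the clusters of all $\mathcal B_j$ with j ≥ i.
4. Delete the blocks j > i. Replace $Z_i$ by $\langle U_i\rangle_t$, and replace $\mathcal B_i$ by a new bucket opened on this set.
5. Give each newly received cluster to $\mathcal B_j$, where j is least such that the cluster meets $Z_j$.

*The steps are legal.* The set $U_j$ does not change, apart from restriction, while block j exists. In step 5, a cluster missing $Z_1,\dots,Z_{i-1}$ is an anchored subset of $U_i$, so it lies in $Z_i$. Thus j exists, and all clusters of $\mathcal B_j$ lie in $U_j$. Consequently the clusters passed in step 3 lie in $U_i$. If $\mathcal S_i$ was last updated at t″, then $Z_i$ was then set to $\langle U_i\rangle_{t''}$. So step 1 guarantees (5) for $\mathcal S_i$.

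*Covering.* Every discarded cluster has been passed on in step 2 or step 3. This proves assertion 1.

*Weights.* The buckets $\mathcal B_j$ have weights at most σw. By induction, the stores $\mathcal S_j$ have weights at most $\sigma^{2\lambda}w$. The frozen buckets therefore have weights at most $\sigma^{2\lambda+1}w$.

*There are at most a blocks.* Let t′ be the node of the preceding update. The zones $Z_1,\dots,Z_{i-1}$ are disjoint subsets of $\langle U\rangle_{t'}$, and each has at least $a^{\lambda-1}$ vertices in $V_t$. By (5), i−1 < a.

*Load.* The clusters of $\mathcal S_j$ were anchored subsets of $U_j$ at its last update, so they lie in $Z_j$. Hence a vertex v occurs in at most one of the stores $\mathcal S_j$. It also occurs in at most a of the buckets $\mathcal B_j$.

In step 4, every old zone $Z_j$ with j ≥ i is an anchored subset of $U_i$, so it is absorbed into the new $Z_i$. Thus, once v is in a zone, it stays in a zone as long as it is in the current $G_t$, and the index of that zone never increases. Whenever v enters a frozen bucket, this index strictly decreases. So v occurs in fewer than a frozen buckets.

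The load is therefore at most (2a(λ−1)+1)am + 2a·am = (2aλ+1)am. ∎

### 5.4 The linking

Run a store of rank m on V(G), with w = r, and update it at every node. Condition (5) holds because $a^m>k+1$. At t, for each $x\in V_t$, create the ball of radius r about x in $G_t$ as a cluster and give it to the store. All weights stay at most R.

Let $S_t$ consist of $V(B_t)$ and the vertices on the legs of all clusters held after the update at t.

Each leg at a child s of t is composed of legs at t and paths in $B_s$. This gives the second inclusion in (2). It also shows that $S_t$ lies in the union of the graphs $B_{t'}$ over the ancestors t′ of t. Lemma 7(1) then gives the first inclusion. So $(S_t)$ is an extension, and (L1) is clear.

For (L2), let $x,y\in V_t$ be joined by a path P of length at most r. The nodes whose bags meet P form a subtree. Its top node t′ is an ancestor of t, and P lies in one of the balls created at t′. So x and y lie in a common cluster at t, and their legs connect them in $G[S_t]$.

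For (L3), consider a vertex of $V_t$ that has a nontrivial leg or is not isolated in $B_t$. By (C2), (C3) and Lemma 7(3), it is within distance 2αR in $G[S_t]$ of another vertex of $V_t$. By Lemmas 7(4) and 9, $|S_t\setminus V_t|$ is at most

$$\bigl(20+(2am+1)am\,\alpha\bigr)R$$

times the number of such vertices. So (L3) holds with $\rho=M_0r$, where

$$M_0=\bigl(21+(2am+1)am\,\alpha\bigr)\sigma^{2m+1}=2^{O((\log k)^{2/3})}.$$

This proves Proposition 5 and completes the proof of Theorem 1. ∎

## 6. The lower bound

The notation in this section is independent of Sections 4 and 5. Let k be large, and put

$$b=\Bigl\lfloor\frac{\log k}{200\log\log k}\Bigr\rfloor,\qquad m=b^2 .$$

### 6.1 A path that is spread out

We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak [9]. For primes p, q ≡ 1 (mod 4) with q > p⁸, there is a connected (p+1)-regular graph on q(q²−1) or q(q²−1)/2 vertices, with girth at least $2\log_p q$. All its eigenvalues other than ±(p+1) have absolute value at most 2√p.

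Choose such primes with b⁸ ≤ p ≤ 2b⁸ and $\frac12(k/b^2)^{1/3}\le q\le(k/b^2)^{1/3}$. We obtain a d-regular graph H on n vertices, with edge set E, such that

$$d>b^8,\qquad \frac{k}{20b^2}\le n\le\frac{k}{b^2},\qquad \operatorname{girth}(H)>8b,\qquad |E|\ge b^5k .$$

**Lemma 10.** Let $(T_e)_{e\in E}$ be nonempty subtrees of a tree T, with each node in at most bk of them. Then H has a path $u_0\dots u_m$, with edges $e_i=u_{i-1}u_i$, such that:

- (a) each node of T lies in at most 8b of the subtrees $T_{e_i}$;
- (b) for i < j, every $u_i$–$u_j$ path in H of length at most b contains $e_j$.

*Proof.* Put a unit weight on one node of each $T_e$. We can delete at most m nodes of T so that every remaining component has weight at most |E|/m. To do so, root T. Repeatedly take a deepest node whose remaining subtree has weight more than |E|/m, delete that node, and set the rest of its subtree aside.

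Partition E into classes as follows. One class consists of the edges whose subtrees contain a deleted node; it has at most mbk ≤ |E|/m elements. The other edges are classified by the component containing their subtree. Every class has size at most |E|/m, and the subtrees containing any one node come from at most two classes.

Let $u_0,\dots,u_m$ be a simple random walk with a uniform starting vertex, and let P be its transition matrix. The eigenvalues of P other than ±1 have absolute value at most $\theta=2/\sqrt d\le d^{-1/3}$.

For a class K, let f(v) be the fraction of the edges at v that belong to K. Use the inner product given by the uniform measure. Then f has mean $\mu_K=|K|/|E|\le 1/m$, and $\|f\|^2\le\mu_K$. Its projections onto the eigenspaces for 1 and −1 each have norm at most $\mu_K$. For i < j, reversibility gives

$$\Pr(e_i,e_j\in K)=\langle f,P^{\,j-i-1}f\rangle\le2\mu_K^2+\theta^{\,j-i-1}\mu_K .$$

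Let $n_K$ be the number of steps in class K. Summing over classes and pairs gives $\mathbb E\sum_K n_K^2\le m+2(m+2m)=7m$. So with probability at least 9/16, every $n_K$ is at most 4b, which implies (a).

The walk backtracks with probability at most m/d. The girth bound gives $n\ge d^{2b}$. Hence for j−i > 6b,

$$\Pr\bigl(d_H(u_i,u_j)\le b\bigr)\le2d^{\,b}\bigl(2/n+\theta^{6b}\bigr)\le6d^{-b}.$$

With probability 1−o(1), none of these events occurs. In that case every subwalk of length at most 6b is a path, and by the girth bound no other path of length at most b joins its ends. So the whole walk is a path and satisfies (b). ∎

### 6.2 The construction for 6 ≤ ℓ ≤ b

Let H′ be H with every edge subdivided once. A *gadget* is the Cartesian product of H′ with the path on the *levels* 1,…,2b, together with an *apex* adjacent to all vertices of level 1. The *column* of v ∈ V(H′) is {v}×{1,…,2b}. The column of e ∈ E is that of its subdividing vertex. The *portals* are the apex and the vertices in the columns of V(H).

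Every path $u_0\dots u_m$ of H defines a *route*. It starts at the apex, descends the column of $u_0$, and follows the subdivided path in level 2b to $(u_m,2b)$. Its *terminals* are its vertices in even positions, the apex being in position 0. All terminals are portals.

Put g = ⌊(1−3/b)k/(b²+b)⌋. Start with one gadget, of generation 1. For every route in a gadget of generation less than g, take a new gadget of the next generation and identify its apex with the last vertex of that route. Call the resulting graph $G_0$.

A *track* is a concatenation of g routes, starting in the first gadget, in which each later route lies in the gadget attached for the preceding one. Its terminals $x_1,\dots,x_N$ satisfy

$$N=g(b^2+b)+1\le(1-3/b)k+1,\qquad d_{G_0}(x_i,x_{i+1})\le2 .$$

A *connector* for this track is a new path made of consecutive disjoint subpaths $Q_1,\dots,Q_{N-1}$, each with ℓ−3 vertices. The first vertex of $Q_i$ is joined to $x_i$, and its last vertex is joined to $x_{i+1}$.

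Obtain G from $G_0$ by adding bk+1 connectors for every track.

**Lemma 11.** tw(G) ≤ k and wctw(G) ≤ 2k.

*Proof.* Give each gadget a main bag, consisting of its portals and the terminals of the routes leading to it. Join it to the main bag of the preceding gadget. For each e ∈ E, attach a leaf bag consisting of the apex and the columns of e and of its two ends.

For each connector, attach a path of bags to the main bag of the last gadget of its track. Each of these bags consists of the track's terminals and two consecutive vertices of the connector.

This is a tree-decomposition with bags of size at most max{N+2bn, 6b+1, N+2} ≤ k. Each bag becomes connected after adding at most N−1 vertices of a track and at most ℓ vertices of a connector. The resulting sets have size at most 2k. ∎

**Lemma 12.** G has no geodesic cycle longer than ℓ.

*Proof.* Suppose C is one. Then C is induced and contains no triangle.

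Suppose first that C meets a connector. Then it contains a path $x_iQ_i\cdots Q_{j-1}x_j$ with i < j. If j = i+1, this arc has length ℓ−2 > 2. The other arc must then have length at most 2, so |C| ≤ ℓ. If j > i+1, the first vertex of $Q_{i+1}$ is within distance 3 of $x_i$, while both arcs between them have length at least ℓ−2 ≥ 4. Both cases are impossible.

So C lies in $G_0$, and hence in one gadget. Shortest paths from the apex run down columns. If C contains the apex, it therefore consists of two such paths and an edge between their columns. The two level-1 vertices are then adjacent, a contradiction.

A gadget has diameter at most 4b, so |C| ≤ 8b+1. This is less than the girth of H′. Thus C projects onto a tree in H′, and is a geodesic cycle in a product of two trees. Write |C| = 2s, and label each edge of C by the tree edge onto which it projects.

Each label occurs an even number of times, and at most once among any s consecutive edges. So the labels occur in antipodal pairs. As s ≥ 3, two labels e and f from the same tree occur in the cyclic order e, f, e, f. This is impossible for a closed walk in a tree, since f lies on only one side of e. ∎

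**Lemma 13.** ctw(G) ≥ (1−O(1/b))k(ℓ−2).

*Proof.* Consider a connected tree-decomposition. We may assume that all bags have at most bk vertices.

In any one gadget, let $T_e$ be the subtree of nodes whose bags meet the column of e. These columns are disjoint, so Lemma 10 applies and selects a route. Starting in the first gadget and always taking the selected route, we obtain a track.

Any two terminals of this track are joined by bk+1 internally disjoint paths, so they share a bag. By the Helly property of subtrees, one bag W contains all the terminals.

Call a terminal $(u_j,2b)$ of a selected route *good* if j ≥ 1 and W misses the column of $e_j$ in that gadget. By Lemma 10(a), the number Γ of good terminals satisfies

$$\Gamma\ge g(b^2-8b)=(1-O(1/b))k .$$

Put $W_0=W\cap V(G_0)$. *Any two good terminals have distance at least 2b in $G[W_0]$.* If they come from different routes, a path between them contains the apex of the later gadget, which is at distance 2b from the later terminal.

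Otherwise they are $(u_i,2b)$ and $(u_j,2b)$ in one gadget, with i < j. A path of length less than 2b between them stays in that gadget and avoids its apex. Its projection yields a $u_i$–$u_j$ path in H of length at most b. By Lemma 10(b), the original path meets the column of $e_j$, which W misses. This proves the assertion.

It follows that a component of $G[W_0]$ with γ good terminals has at least (ℓ−2)γ−(ℓ−3) vertices. This is trivial for γ ≤ 1. For γ ≥ 2, the balls of radius ℓ−3 in the component around the good terminals are disjoint, and each has at least ℓ−2 vertices. If $G[W_0]$ has c components, then

$$|W_0|\ge(\ell-2)\Gamma-(\ell-3)c .$$

A component of $G[W\setminus W_0]$ is a subpath of a connector. If it has j neighbours in $G_0$, it contains at least j−1 of the paths $Q_i$ entirely. Since G[W] is connected, $|W\setminus W_0|\ge(\ell-3)(c-1)$. Adding the two bounds gives |W|−1 ≥ (ℓ−2)(Γ−1). ∎

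### 6.3 Proofs of Theorems 2 and 3

Lemmas 11–13 prove Theorem 2 for 6 ≤ ℓ ≤ b. With ℓ = b they prove Theorem 3.

Now let ℓ > b. Put s = ⌈ℓ/b⌉ and $\ell_0=\lfloor\ell/s\rfloor$. Then $6\le\ell_0\le b$, and

$$s(\ell_0-2)\ge\ell-3s\ge(1-6/b)\ell .$$

Let G be the graph constructed for $\ell_0$, and let c = ctw(G). Obtain G′ by replacing every edge with sc+1 internally disjoint paths of length s. Then tw(G′) ≤ k. A geodesic cycle of G′ either consists of two parallel paths or is a subdivision of a geodesic cycle of G. So it has length at most $s\ell_0\le\ell$.

Suppose G′ had a connected tree-decomposition with bags of size at most sc. The ends of each edge of G would share a bag. Moreover, a connected set in G′ containing j ≥ 1 vertices of G has at least s(j−1)+1 vertices, and these j vertices induce a connected subgraph of G. Restricting the bags to V(G) would therefore give a connected tree-decomposition of G of width less than c, a contradiction.

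Hence ctw(G′) ≥ sc ≥ (1−O(1/b))kℓ. This completes the proof of Theorem 2. ∎

## References

1. R. Diestel and M. Müller, *Connected tree-width*, Combinatorica 38 (2018), 381–398. arXiv:1211.7353.
2. M. Hamann and D. Weißauer, *Bounding connected tree-width*, SIAM J. Discrete Math. 30 (2016), 1391–1400. arXiv:1503.01592.
3. D. Chakraborty, S. Ordyniak and S. Siebertz, *Model checking for metric extensions of monadic second-order logic*, arXiv:2610.41974 (2026).
4. I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares, *On sparse spanners of weighted graphs*, Discrete Comput. Geom. 9 (1993), 81–100.
5. B. Awerbuch and D. Peleg, *Sparse partitions*, Proc. FOCS 1990, 503–513.
6. J. L. Bentley and J. B. Saxe, *Decomposable searching problems I: Static-to-dynamic transformation*, J. Algorithms 1 (1980), 301–358.
7. M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott, *Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces*, J. Eur. Math. Soc. 26 (2024).
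8. A. Bhalgat, D. Chakrabarty and S. Khanna, *Optimal lower bounds for universal and differentially private Steiner tree and TSP*, arXiv:1011.3770.
9. A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988), 261–277.
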